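# Stabilization of a Prescribed Shape on Every Rigid Sensing Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a method to stabilize a prescribed shape for agents that move in $\mathbb R^d$, measure the relative positions of their neighbors in unrelated local frames, and have no memory, clock or communication. For every $d\ge2$, every rigid sensing graph and every generic target, we construct a smooth static feedback under which almost every solution converges exponentially to a configuration congruent to the target. All other realizations of the edge lengths are eliminated, although the feedback is invariant under reflections. Viewing rigidity as a consensus property of twists, we use a linear protocol to reduce the network to a chain of virtual agents. We then remove the flip ambiguities by steering the common twist of the part of the chain that is already assembled.

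*Keywords:* Formation control, Rigidity, Consensus, Almost global stability, Multi-agent systems.

## 1 Introduction

Bringing a group of autonomous vehicles into a prescribed shape is a basic task in cooperative control [2, 3]. Often the vehicles share no reference frame and cannot exchange messages, so each one knows only where its neighbors are. When the sensing graph is rigid, gradient descent on the edge-length errors stabilizes the shape locally [2]. Two obstacles stand in the way of a global result. The flow can have stable equilibria with wrong edge lengths. Moreover, a rigid graph can have exponentially many noncongruent realizations with the right edge lengths, known as flip and flex ambiguities.

Chen, Belabbas and Başar [4] removed the first obstacle for triangulated Laman graphs in the plane and listed general rigid graphs as an open problem. The second obstacle has been treated with signed areas, angles or volumes on triangulated and tetrahedral graphs [5, 6, 7]. Linear laws cover other graphs. The complex Laplacian [8] is limited to the plane and needs a common handedness. Affine formation control [9] works in any dimension but needs a $(d+1)$-rooted graph, which a rigid graph need not be. Recent work gives local results for directed sensing [10] and an almost global planar result for agents that exchange messages [11].

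In this paper we remove both obstacles for every rigid graph in every dimension (Theorem 2). We need no additional edges, no cliques and no common handedness. The gains are computed off-line from the graph and the target.

The guiding idea comes from Scardovi, Leonard and Sepulchre [1]. They observed that a group moves as a rigid body exactly when its members agree on a twist. They then solved a coordination problem on a Lie group by linear consensus followed by local steering. Here the agreement on twists is what produces the linear protocol, and the agreed twist serves afterwards as a control input.

Several other tools are borrowed. The homogeneous form of rigidity is Whiteley's coning [12]. The construction of signed weights follows [9, 13, 14], and diagonal stabilization [15] was used for formations in [16]. That biased agents set a rigid formation in motion was observed in [17] and exploited in [18]. The final measure argument is in the spirit of [19].

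Section 2 introduces the model. Section 3 reduces the problem by a consensus protocol, and Section 4 stabilizes the reduced network. Section 5 combines the two and states the main result, and Section 6 discusses its scope. All proofs are collected in the appendix.

## 2 A model of agents with local frames

We consider $N\ge d+1$ agents with positions $x_i\in\mathbb R^d$, $d\ge2$, and an undirected sensing graph $G$ on $V=\{1,\dots,N\}$. Agent $i$ chooses its own velocity. It measures $x_j-x_i$ for each neighbor $j\in\mathcal N_i$, in an unknown orthonormal frame of unknown handedness. A control law is *admissible* if it has the form

$$\dot x_i=\sum_{j\in\mathcal N_i}k_{ij}\,(x_j-x_i),\tag{1}$$

where each $k_{ij}$ is a smooth function of the inner products $(x_l-x_i)\cdot(x_{l'}-x_i)$, $l,l'\in\mathcal N_i$. Such a law can be evaluated in any local frame.

The shape of a target $p=(p_i)$ is the set

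$$\mathcal T(p)=\{(Qp_i+b)_{i\in V}:\ Q\in O(d),\ b\in\mathbb R^d\}.$$

**Definition 1.** A law *stabilizes the shape of $p$ almost globally* if $\mathcal T(p)$ is a locally exponentially stable set of equilibria and, for all initial conditions outside a Lebesgue null set, the solution converges exponentially to a point of $\mathcal T(p)$.

Exceptional initial conditions are unavoidable, because under (1) a configuration contained in a hyperplane remains in it.

The target is *generic* if its coordinates are algebraically independent over $\mathbb Q$. Almost every target is generic. A *twist* is a vector field $\Theta(x)=\Omega x+v$ with $\Omega$ skew-symmetric. The graph is *rigid* if, for generic $p$, every solution $\xi$ of

$$(p_i-p_j)\cdot(\xi_i-\xi_j)=0\quad\text{for all edges }ij\tag{2}$$

has the form $\xi_i=\Theta(p_i)$ for a single twist $\Theta$.

## 3 Shape stabilization as a consensus problem

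For a row vector $u$ we write $ux=\sum_ju_jx_j$. Let $U_i$ be the space of row vectors supported on $\{i\}\cup\mathcal N_i$. If $u\in U_i$ and $u\mathbf 1=0$, agent $i$ can measure $ux$, which we call a *reading*. A law is admissible if each velocity is a combination of that agent's readings, with coefficients that are smooth in their inner products.

Let $P$ be the matrix with rows $P_i=(p_i^T,1)$. Let $\mathcal S$ be the space of symmetric matrices whose $i$th row lies in $U_i$ for every $i$. Rigidity says that (2) forces consensus on one twist. We need the dual statement.

**Proposition 1.** *If $G$ is rigid and $p$ is generic, then*

$$\{SP:S\in\mathcal S\}=\{F:\ P^TF\text{ is symmetric}\}.\tag{3}$$

Consider now a consensus protocol with signed weights,

$$\dot x=-Wx,\qquad W_i\in U_i,\quad WP=0.\tag{4}$$

It is admissible and vanishes on all affine images of $p$. On a general rigid graph its kernel must be larger than this, because the part of the formation beyond a separator of size $d$ can fold. The next result shows that the kernel can be given a triangular structure. Let $\mathcal E_k$ denote the span of the coordinate row vectors $e_0,\dots,e_k$.

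**Proposition 2.** *Let $G$ be rigid and $p$ generic. There are a partition $V=B_0\cup\dots\cup B_m$ with $m\ge d$, and matrices $\Lambda,\Phi$ with $\Lambda\Phi=I$ and $\Phi\Lambda P=P$. Row $k$ of $\Lambda$ has support exactly $B_k$ and sum one. With $q=\Lambda p$, $\hat q=\Lambda P$ and $Z_i=U_i\Phi$, the following hold.*

*i) The points $q_0,\dots,q_d$ are affinely independent. Each $B_k$ with $k\le d$ contains an agent $i$ with $Z_i\supseteq\mathcal E_d$.*

*ii) Each $B_k$ with $k>d$ contains an agent $i$ such that $Z_i$ contains $e_k$ and a $d$-dimensional space $L_k\subseteq\mathcal E_{k-1}$. The space $L_k\hat q$ is the span of $\{(x^T,1):x\in H_k\}$ for an affine hyperplane $H_k$ that does not contain $q_k$.*

*iii) For each $k>d$ there are $j(k)<k$ and an agent $a\in B_{j(k)}$ such that $(Z_a\cap\mathcal E_{k-1})\hat q=\mathbb R^{d+1}$ and $Z_a$ meets $e_k+\mathcal E_{k-1}$.*

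*iv) For every $\gamma>0$ there is $W$ as in (4) with $\ker W=\operatorname{Ran}\Phi$. Its zero eigenvalue is semisimple, its other eigenvalues have positive real part, and the spectral projector $\Pi$ onto $\ker W$ satisfies $\|\Lambda\Pi-\Lambda\|<\gamma$.*

Once (4) has converged we have $x=\Phi y$, where $y_k=(\Lambda x)_k$ is a weighted centroid of $B_k$. We regard $y_k$ as a *virtual agent* with target $q_k$. Every member of $B_k$ can move it.

The first $d+1$ virtual agents see each other. Each later one sees $d$ points determined by its predecessors, so it can locate its target only up to reflection in $H_k$. Its *parent* $j(k)$ can see which side it is on.

## 4 Stabilization of the reduced network

In this section we design a law $\dot y=g(y)$ that uses only the readings provided by i)–iii).

### 4.1 Stabilization of a simplex

Let $A=A(y)$ be the linear part of the affine map that sends $q_k$ to $y_k$ for $k\le d$. By i), its columns are readings of these virtual agents. Let $\sigma(A)$ be its smallest singular value.

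Set $\ell=d^2+2$ and $\delta=1/(2\ell)$. Choose a smooth odd nondecreasing function $\nu(s)=s\rho(s^2)$ with $\nu(s)=\ell s$ on $[0,\delta]$ and $\nu=1$ on $[2\delta,\infty)$. The map $\Psi(A)=A\rho(A^TA)$ applies $\nu$ to the singular values of $A$. For a point $o\in\mathbb R^d$ to be chosen, we set

$$\dot y_k=(\Psi(A)-A)(q_k-o),\qquad k=0,\dots,d.\tag{5}$$

Then $\dot A=\Psi(A)-A$, so the nonzero singular values of $A$ tend to one.

### 4.2 Following a rigid body: preliminary design

Fix $k>d$. Let $h>0$ be the distance from $q_k$ to $H_k$, and let $n=n_k$ be the unit normal with $q_k-hn\in H_k$.

By ii), virtual agent $k$ can read two quantities:

- the vector $r=y_k-sy$, where $s\in L_k$ and $s\hat q=((q_k-hn)^T,1)$;
- a $d\times(d-1)$ matrix $E$, with columns given by elements of $L_k$, such that $E(q)$ is an orthonormal basis of $n^\perp$.

By iii), its parent can read two others:

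- a matrix $A_k$, linear in $y_0,\dots,y_{k-1}$, with $A_k(q)=I$;
- a vector $\eta$, given by an element of $e_k+\mathcal E_{k-1}$ that annihilates $\hat q$.

Suppose that $y_i=Qq_i+b$ for $i<k$ and $y_k=Q(q_k+\zeta)+b$. Write $\tau=h+n\cdot\zeta$ for the signed height of $y_k$, and $r^\perp=r-EE^Tr$. Then

$$A_k=Q,\qquad \eta=Q\zeta,\qquad r=Q(hn+\zeta),\qquad r^\perp=\tau\,Qn.\tag{6}$$

For $0<\theta<h/2$, choose a smooth odd function $\beta(\tau)=\tau\psi(\tau^2)$ such that

- $\beta(\tau)=\tau$ near $0$;
- $\tau\le\beta(\tau)\le\min(\tau+2\theta,h)$ on $[0,h]$;
- $\beta=h$ on $[h-\theta,\infty)$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to one on $[0,d+25h^2]$. With $\varepsilon>0$ small and Frobenius norms, we set

$$\dot y_k=\varepsilon f^{\rm own},\qquad f^{\rm own}=-r+\chi(|E|^2+|r|^2)\,\psi(|r^\perp|^2)\,r^\perp.\tag{7}$$

This law makes both the target and its mirror image stable. The barrier between them is only of order $\theta$.

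### 4.3 Removing the flip: symmetry breaking through the common twist

A flipped agent cannot correct itself, so we move its predecessors instead. Suppose their law has been designed, and that its Jacobian $J$ at $q$ is Hurwitz on the quotient by the twist fields $\Theta(q)=(\Theta(q_i))_i$. Let $e_i\otimes u$ be the field equal to $u$ at virtual agent $i$ and zero elsewhere. There is a unique twist $\Gamma_iu$ with

$$e_i\otimes u-(\Gamma_iu)(q)\in\operatorname{Ran}J.$$

To first order, a constant input $u$ at agent $i$ brings all the predecessors to consensus on the twist $\Gamma_iu$.

Let $j=j(k)$. We will show that there is $u^*$ with $n\cdot(\Gamma_ju^*)(q_k)=-1$. This input pushes the mirror $H_k$ past the slower agent $k$. Let $\omega:\mathbb R\to[0,1]$ be smooth, equal to one for $\tau\le h-\theta$ and zero for $\tau\ge h-\theta/2$. We add $\varepsilon f^{\rm par}$ to $\dot y_j$, where

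$$f^{\rm par}=\chi(|A_k|^2+|\eta|^2)\,A_kK(A_k^T\eta),\qquad K(\zeta)=\mu\,\omega(h+n\cdot\zeta)\,u^*+c\,\zeta.\tag{8}$$

The term with gain $\mu$ removes the flip. The term with gain $c$ passes inputs applied at $k$ on to its predecessors, so that $k$ can act as a parent later.

**Theorem 1.** *Consider the virtual agents with the laws (5), (7) and (8). One can choose $o$, and then $u^*,\mu,\theta,c,\varepsilon$ successively for $k=d+1,\dots,m$, so that the resulting vector field $g$ has the following properties.*

*a) $g(y)=-\mathcal Ly+g_0(y)$, where $g_0$ and its derivative are bounded. The scalar matrix $\mathcal L$ satisfies $\mathcal L\mathbf 1=0$, its zero eigenvalue is simple, and its other eigenvalues have positive real part.*

*b) Every term of $g$ vanishes on $\mathcal T(q)$, and the Jacobian at $q$ is Hurwitz on the quotient by the twist fields.*

*c) Every solution with $\sigma(A)\ge\delta$ at time zero converges to $\mathcal T(q)$. On the set $\{\sigma(A)\le\delta\}$ we have $\inf\operatorname{div}g>1$.*

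## 5 Stabilization of a shape in the presence of limited sensing

Each term of $g_k$ uses the readings of one actual agent $i\in B_k$. We assign the term to that agent and divide it by $\Lambda_{ki}\neq0$. We replace each reading $zy$, $z\in Z_i$, by $ux$, where $u\in U_i$ and $u\Phi=z$. Since $\Phi\mathbf 1=\mathbf 1$, the vector $ux$ is a reading of agent $i$.

The result is an admissible, globally Lipschitz field $f$ that vanishes on $\mathcal T(p)$ and satisfies $\Lambda f(\Phi y)=g(y)$. We couple it with the consensus protocol:

$$\dot x=-\kappa Wx+f(x).\tag{9}$$

**Theorem 2.** *Let $d\ge2$, let $G$ be a rigid graph on $N\ge d+1$ vertices, and let $p$ be generic. Take $W$ from Proposition 2 with $\gamma$ small enough, and then take $\kappa$ large enough. Then (9) is admissible and globally Lipschitz, and it stabilizes the shape of $p$ almost globally.*

In particular, every Lyapunov stable equilibrium of (9) is congruent to $p$.

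**Remark 1.** Almost every solution is also free of collisions. The set $\{x_i=x_j\}$ has codimension $d\ge2$, so the solutions that meet it form a null set.

**Remark 2.** Rigidity enters only through Proposition 2. That proposition also holds for every $(d+1)$-connected graph, with $m=d$: in Appendix B one has $B=V\setminus R$, and Step 2 is not needed. This case is close to [9]. The difficulty of the rigid case lies in the separators of size $d$.

## 6 Discussion of the scope of the result

Consider the planar graph in which agents 1 and 2 are adjacent to everyone and there are no other edges. Its edge lengths have $2^{N-3}$ noncongruent realizations. An agent $k\ge3$ obtains the same inner products on either side of the line through agents 1 and 2. Law (9) nevertheless selects the prescribed realization, because the assembled part moves until each remaining agent is on the correct side.

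The result has limitations. The gains in (1) depend on all the inner products an agent measures, and their design uses the whole target. The law is therefore not one of the pairwise gradient laws studied in [4]. The construction uses separated time scales, so convergence can be slow in large networks. Nongeneric targets are not covered.

## 7 Conclusions

Every generic shape on a rigid graph can be stabilized almost globally by smooth static feedback of relative positions, without a common frame or handedness. Consensus on twists yields a linear protocol with a triangular kernel, and it also provides the input that removes the flips. By Remark 2 rigidity is not necessary. We have not determined the exact class of sensing graphs for which such a feedback exists.

## Appendix

### A Proof of Proposition 1

The inclusion $\subseteq$ is clear. The orthogonal complement of the right side of (3) is $\{P\Xi:\Xi\text{ skew}\}$.

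Let $Y$ be orthogonal to the left side. Then $Y_i\cdot P_j+Y_j\cdot P_i=0$ whenever $i=j$ or $ij$ is an edge. The case $i=j$ gives $Y_i=(\xi_i^T,-\xi_i\cdot p_i)$, and the edge conditions become (2). Hence $\xi_i=\Omega p_i+v$, and $Y=P\Xi$ with the skew matrix $\Xi=\begin{pmatrix}\Omega^T&-v\\ v^T&0\end{pmatrix}$. ∎

### B Proof of Proposition 2

We prove a version suited to induction. A *structure* consists of a set $V$ with $|V|\ge d+1$, a $V\times(d+1)$ matrix $P$ with last column $\mathbf 1$, and spaces of row vectors $U_i\ni e_i$. It is *rigid* if (3) holds. It is *generic* if there are an invertible diagonal matrix $D$ and a field $\mathbb K\subset\mathbb R$ with the following property. After the rescaling $P\to DP$, $U_i\to U_iD^{-1}$, the $U_i$ are defined over $\mathbb K$ and the entries of $P$ are algebraically independent over $\mathbb K$. In that case any $d+1$ rows of $P$ are linearly independent.

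The pair $(G,p)$ gives a rigid generic structure. Take $\mathbb K=\mathbb Q$ and the diagonal entries of $D$ algebraically independent over $\mathbb Q(p)$.

For $I\subseteq V$, write $U_I=\sum_{i\in I}U_i=\mathbb R^I\oplus L_I$, where $L_I$ consists of the elements that vanish on $I$.

**Lemma 1.** *In a rigid generic structure, let $I\ne\emptyset$ and $|V\setminus I|\ge d$. Then $S\mapsto(SP)_I$ maps $\mathcal S$ onto all $I\times(d+1)$ matrices, and $\dim L_IP\ge d$. In particular, $U_iP=\mathbb R^{d+1}$ for every $i$.*

*Proof.* The skew part of $P^TF$ corresponds to $\sum_iP_i\wedge F_i$. The rows of $P$ outside $I$ span at least a hyperplane, and the wedge of a hyperplane with $\mathbb R^{d+1}$ is all of $\bigwedge^2\mathbb R^{d+1}$. Hence any $F_I$ extends to an $F$ with $P^TF$ symmetric, and (3) gives surjectivity.

If $\dim L_IP\le d-1$, there is a skew $\Xi\neq0$ with $L_IP\Xi=0$. For $S\in\mathcal S$,

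$$\operatorname{tr}\big(\Xi P_I^T(SP)_I\big)=\operatorname{tr}\big(\Xi P_I^TS_{II}P_I\big)+\operatorname{tr}\big(P_I^TS_{II^c}P_{I^c}\Xi\big)=0.$$

Surjectivity gives $P_I\Xi=0$. Then $U_IP\Xi=0$, which contradicts $U_iP=\mathbb R^{d+1}$. ∎

**Lemma 2.** *In a generic structure, suppose $\dim L_{I'}\ge d+1$ for all nonempty $I'\subseteq I$. Then there are $w_i\in U_i$, $i\in I$, with $w_iP=0$ and $\det(w_{ij})_{i,j\in I}\neq0$.*

*Proof.* Both hypothesis and conclusion are unaffected by rescaling, so we rescale. Rado's theorem [20] states that for subspaces $X,X_1,\dots,X_t$,

$$\max_{w_j\in X_j}\dim\big(X+\operatorname{span}(w_j)\big)=\min_{I'\subseteq\{1,\dots,t\}}\Big[\dim\Big(X+\sum_{j\in I'}X_j\Big)+t-|I'|\Big].$$

Hence, for each $i\in I$, some choice of $w^0_j\in U_j$ satisfies

$$\dim\big(U_i+\operatorname{span}(w_j^0:j\in I\setminus i)\big)\ge|I|+d+1.$$

The choice $w_j^0=e_j$ makes $(w^0_{ij})_{i,j\in I}$ invertible. These conditions are Zariski open, so one choice over $\mathbb K$ satisfies all of them.

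Each $U_i$ then has rank at least $d+1$ on the common kernel of the $w^0_j$. So there is a matrix $P^0$, with $d+1$ columns in that kernel, such that $U_iP^0=\mathbb R^{d+1}$ for all $i\in I$. Choose $C_i$ over $\mathbb K$, with $d+1$ rows in $U_i$, such that $C_iP^0$ is invertible. Set

$$w_i(X)=w_i^0-w_i^0X(C_iX)^{-1}C_i\in U_i.$$

Then $w_i(X)X=0$ and $w_i(P^0)=w_i^0$. The determinant is a nonzero rational function of $X$ over $\mathbb K$, so it is defined and nonzero at $X=P$. ∎

We now prove Proposition 2 for all rigid generic structures, by induction on $|V|$. Fix a set $R$ of $d$ vertices, which is kept throughout.

**Step 1: the last block.** By Lemma 1, $\dim L_I\ge d$ for all nonempty $I\subseteq V\setminus R$, with equality for $I=V\setminus R$. Let $B$ be a minimal such set with $\dim L_B=d$. Let $V'=V\setminus B$ and $P'=P_{V'}$.

The map $u\mapsto uP$ is injective on $L_B$, and its image is a hyperplane $\hat H\subset\mathbb R^{d+1}$. By genericity, $\hat H$ contains no $P_i$ with $i\in B$, and $L_B\mathbf 1\neq0$. Thus $\hat H$ is spanned by the points of an affine hyperplane $H\subset\mathbb R^d$. The space $\mathcal D=\{u\in U_B:uP=0\}$ has dimension $|B|-1$.

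Choose a column $\pi\ne0$ with $\hat H\pi=0$. Define the column $\varphi$ by $\varphi_i=P_i\pi\neq0$ on $B$ and $\varphi=0$ on $V'$. Then

$$u\varphi=uP\pi\qquad\text{for }u\in U_B.\tag{10}$$

By minimality, Lemma 2 applies to every proper subset of $B$. Hence a generic choice of $w_i\in U_i\cap\mathcal D$, $i\in B$, makes all proper principal minors of $M=(w_{ij})_{i,j\in B}$ nonzero. Any $|B|-1$ of these rows then span $\mathcal D$. So there is a relation $\sum_i\lambda_iw_i=0$, unique up to scale, and all $\lambda_i\ne0$.

Fix $v\in B$. The Fisher–Fuller theorem [15] states that if a real matrix has nonzero leading principal minors, its rows can be multiplied by real numbers so that all eigenvalues are positive. Apply it to the submatrix on $B\setminus v$, and multiply $w_v$ by a small nonzero number. Since $M\varphi_B=0$, zero is then a simple eigenvalue of $M$, and the others have positive real part.

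As the small factor tends to zero, the direction of $\lambda$ tends to $e_v$. We may therefore normalize $\lambda\mathbf 1=1$. Simplicity gives $\lambda\varphi\neq0$, and we scale $\pi$ so that $\lambda\varphi=1$. If $|B|=1$, simply $w_v=0$ and $\lambda=e_v$.

For $i\in B$, the row $P_i-\varphi_i\lambda P$ lies in $\hat H$. It therefore equals $T_iP'$ for a unique $T_i\in L_B$. Complete these rows by the identity on $V'$ to obtain a $V\times V'$ matrix $T$. For $u\in U_B$ we have $uT\in L_B$, and $P'$ is injective on $L_B$. Together with (10) this gives

$$P=TP'+\varphi\,\lambda P,\qquad\lambda T=0,\qquad\mathcal DT=0,\qquad\mathcal D\varphi=0.\tag{11}$$

**Step 2: the reduced structure.** Suppose $V'\ne R$. For $a\in V'$ define

$$U'_a=\{uT:u\in U_a,\ u\varphi=0\}=(U_a+\mathcal D)\cap\mathbb R^{V'}.$$

The two descriptions agree by (11), since $u-uT\in\mathcal D$ whenever $u\varphi=0$. Clearly $e_a\in U_a'$.

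*The new structure is generic.* Rescale, and for $i\in B\setminus v$ write $P_i=l_iP'+t_iP_v$ with $l_i\in L_B$ and $t_i\in\mathbb R$. The rows $e_i-l_i-t_ie_v$ form a basis of $\mathcal D$. Hence the $U'_a$ are defined over the field $\mathbb K'$ generated over $\mathbb K$ by the $(|B|-1)(d+1)$ coordinates of the $l_i$ and $t_i$.

These numbers and the entries of $P'$ and $P_v$ are $|V|(d+1)$ in total, and they generate a field containing $\mathbb K(P)$. They are therefore algebraically independent over $\mathbb K$. So the entries of $P'$ are algebraically independent over $\mathbb K'$.

*The new structure is rigid.* Let $P'^TF'$ be symmetric. Choose $S\in\mathcal S$ with $SP$ equal to $F'$ on $V'$ and zero on $B$. The rows $S_i$, $i\in B$, lie in $\mathcal D$, so $ST$ and $S\varphi$ vanish on $B$. By symmetry,

$$(S\varphi)^T=\sum_{i\in B}\varphi_iS_i\in\mathcal D\cap L_B=\{0\}.$$

Thus $S'=T^TST=(ST)_{V'}$ is symmetric and has rows in the $U'_a$. By (11), $S'P'=F'$.

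*The block is seen from outside.* By Lemma 1, choose $S\in\mathcal S$ such that $(SP)_B$ has exactly one nonzero row and that row lies in $\hat H$. By (10), $S\varphi$ vanishes on $B$. However, $\varphi^TSP\neq0$, so $S\varphi\ne0$. Hence

$$\text{there are }a\in V'\text{ and }u\in U_a\text{ with }u\varphi=1.\tag{12}$$

**Step 3: properties i)–iii).** If $V'=R$, take singleton blocks and $\Lambda'=\Phi'=I$. Otherwise take the blocks, $\Lambda'$ and $\Phi'$ from the induction hypothesis. Set

$$B_m=B,\qquad\Lambda x=(\Lambda'x_{V'},\lambda x),\qquad\Phi=(T\Phi'\ \ \varphi).$$

By (11), $\Lambda\Phi=I$ and $\Phi\Lambda P=P$.

If $V'=R$, then $m=d$, and $\Phi\hat q=P$ shows that $\hat q$ is invertible. Since $Z_i\hat q=U_iP=\mathbb R^{d+1}$, property i) holds.

Otherwise, $Z_a\supseteq U'_a\Phi'$ for $a\in V'$, so i)–iii) persist for the earlier blocks. Since $U_vP=\mathbb R^{d+1}$, we have $U_v+\mathcal D=U_B$, and hence $Z_v=U_B\Phi$. This space contains $\lambda\Phi=e_m$ and $L_m:=L_B\Phi'$. Moreover $L_m\hat q=\hat H$ and $\hat q_m\pi=\lambda\varphi=1$. This proves ii) with $H_m=H$.

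Finally, take $a$ and $u$ from (12). Then $u\Phi\in e_m+\mathcal E_{m-1}$, and $U'_a\Phi'\hat q=U'_aP'=\mathbb R^{d+1}$ by Lemma 1. This proves iii).

**Step 4: property iv).** Take $W'$ and $\Pi'$ from the induction hypothesis with accuracy $\gamma/2$, or $W'=0$ if $V'=R$. For $s>0$, define $W_s$ as follows. Row $i\in B$ is $w_i/s$. Row $a\in V'$ is an element $u\in U_a$ with $u\varphi=0$ and $uT=W'_a$. Then $W_s\Phi=0$ and $\lambda W_s=0$.

Write $x=Tz+\varphi t+\xi$, with $z=x_{V'}$, $t=\lambda x$, and $\xi$ supported on $B$ with $\lambda\xi=0$. In the coordinates $((z,t),\xi)$,

$$W_s=\begin{pmatrix}W'\oplus0&*\\ *&s^{-1}M_0+*\end{pmatrix}.$$

The starred blocks do not depend on $s$. The matrix $M_0$ is the restriction of $M$ to $\ker\lambda$, and its eigenvalues have positive real part.

As $s\to0$, there are $|B|-1$ eigenvalues asymptotic to those of $M_0/s$. The others converge to those of $W'\oplus0$, which has zero as an eigenvalue of multiplicity $m+1$. Since $\ker W_s$ contains the $(m+1)$-dimensional space $\operatorname{Ran}\Phi$, the spectral claims hold for small $s$.

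By the Schur complement formula, on a small circle around zero the resolvent of $W_s$ converges to that of $W'\oplus0$ padded with zeros. Hence $\Lambda\Pi x\to(\Lambda'\Pi'z,t)$, which proves iv). ∎

### C Proof of Theorem 1

We work modulo translations, so that $\mathcal T(q)$ is compact. We use the following form of total stability.

**Lemma 3.** *Let a smooth field $g$ have a compact asymptotically stable set. Let $\mathcal O$ be a neighborhood of that set and $\mathcal C$ a compact subset of its basin. There is $\epsilon_0>0$ such that every curve with $y(0)\in\mathcal C$ and $|\dot y-g(y)|\le\epsilon_0$ for all $t\ge0$ eventually stays in $\mathcal O$.*

*Proof.* Take a smooth Lyapunov function that is proper on the basin [21]. Take one sublevel set containing $\mathcal C$ and another contained in $\mathcal O$. Between them the derivative along $g$ is bounded above by a negative constant. It remains so along the curve if $\epsilon_0$ is small. ∎

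We prove by induction that the law for the agents $0,\dots,k$ satisfies a)–c) and two further properties:

d) $\sup\|\dot A-\Psi(A)+A\|<1/4$, in the operator norm;

e) for all $i\le k<l\le m$, the linear form $u\mapsto n_l\cdot(\Gamma_iu)(q_l)$ is nonzero.

Since $\nu(\delta)-\delta>1/4$, any motion that satisfies the bound in d) keeps $\{\sigma(A)\ge\delta\}$ forward invariant.

**The simplex.** Use as coordinates the matrix $A$ and the image of $o$ under the affine map. The latter is constant under (5). If $A$ has singular values $\sigma_i$, then $D\Psi(A)$ is symmetric with eigenvalues

$$\nu'(\sigma_i),\qquad\frac{\nu(\sigma_i)\pm\nu(\sigma_j)}{\sigma_i\pm\sigma_j}\quad(i<j),$$

extended by continuity. They are bounded and nonnegative, and one equals $\ell$ when $\sigma(A)\le\delta$. There the divergence is at least $\ell-d^2=2$. The linearization of $\Psi(A)-A$ at $I$ is minus the symmetric part. Properties a)–d) follow.

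Let $b_i(\cdot)$ be the $i$th barycentric coordinate of the simplex, with gradient $a_i\ne0$. Then

$$(\Gamma_iu)(x)=b_i(o)u+\tfrac12(ua_i^T-a_iu^T)(x-o).$$

The form in e) is therefore represented by a vector that is affine in $o$, with linear part

$$o\mapsto\tfrac12\big[(a_i\cdot o)n_l+(n_l\cdot a_i)o\big].$$

This map is nonzero, since at $o=a_i$ its value has positive inner product with $n_l$. Hence e) holds for $o$ outside finitely many proper affine subspaces.

**The slow system.** Let $g$, $J$ and $\Gamma_i$ refer to the agents $0,\dots,k-1$, and let $j=j(k)$. By e), the vector $u^*$ exists. In the situation (6) we have $f^{\rm own}=QF(\zeta)$ and $f^{\rm par}=Q\tilde K(\zeta)$. Here $|F(\zeta)+\zeta|\le2h$, and $\tilde K$ is compactly supported and of size $O(\mu+c)$. For $|\zeta|\le4h$,

$$F(\zeta)=-\zeta+(\beta(\tau)-h)n,\qquad\tilde K(\zeta)=K(\zeta).$$

Consider the system

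$$\zeta'=Y(\zeta):=F(\zeta)-(\Gamma_j\tilde K(\zeta))(q_k+\zeta).\tag{13}$$

The linear part of a twist is skew, so

$$\zeta\cdot Y\le-|\zeta|^2+\big(2h+O(\mu+c)\big)|\zeta|.\tag{14}$$

For small $\mu$ and $c$, every solution eventually satisfies $|\zeta|\le3h$.

First let $c=0$. The component $\xi$ of $\zeta$ orthogonal to $n$ obeys $\xi'=-\xi+O(\mu)$, so eventually $\xi=O(\mu)$. The implied constants do not depend on $\theta$. If $\Omega^*$ is the linear part of $\Gamma_ju^*$, then

$$\tau'=\beta(\tau)-\tau+\mu\,\omega(\tau)\,(1-n\cdot\Omega^*\xi).$$

Fix $\mu$ so small that the last factor is eventually at least $1/2$, and set $\theta=\mu/8<h/2$. For $\tau\le h-\theta$ we have $\beta(\tau)-\tau\ge-2\theta$, so $\tau'\ge\mu/4$. For $h-\theta\le\tau\le h$ we have $\tau'\ge h-\tau$. Thus eventually $\tau>h-\theta/2$, and from then on $\zeta'=-\zeta$.

Now let $c>0$ be small. This changes $Y$ uniformly by $O(c)$. On a fixed neighborhood of zero, $Y=-\zeta+O(c|\zeta|)$, so $\zeta\cdot Y\le-|\zeta|^2/2$ there. By (14) and Lemma 3, the origin of (13) remains globally asymptotically stable.

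**Adding agent $k$.** The new linear part has one more row, $\varepsilon(e_k-s)$, and one more eigenvalue, $\varepsilon$. The new nonlinear terms are $\varepsilon$ times smooth compactly supported functions of readings. So a), d) and the divergence bound persist for small $\varepsilon$. The new terms vanish on the target.

Take a solution with $\sigma(A)\ge\delta$ at time zero. This inequality is preserved. By a), the agents $0,\dots,k-1$ eventually lie in a ball that does not depend on $\varepsilon\le1$. By c) and Lemma 3, for small $\varepsilon$ they eventually stay in any prescribed tube around their target set.

The Euclidean group acts freely and properly near $q$, and $\operatorname{Ran}J$ is transversal to the orbit. In a thin tube we can therefore write uniquely

$$y_i=Q(q_i+z_i)+b\quad(i<k),\qquad y_k=Q(q_k+\zeta)+b,$$

with small $z\in\operatorname{Ran}J$. Let $\Theta(x)=Q^T(\dot Qx+\dot b)$ and $a=Q^Tf^{\rm par}$. Equivariance gives

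$$\dot z+\Theta(q+z)=g(q+z)+\varepsilon\,e_j\otimes a,\qquad\dot\zeta=\varepsilon Q^Tf^{\rm own}-\Theta(q_k+\zeta).$$

Uniformly in $\zeta$, we have $a=\tilde K(\zeta)+O(|z|)$, $Q^Tf^{\rm own}=F(\zeta)+O(|z|)$ and $|a|\le C\min(1,|z|+|\zeta|)$. Projecting the first equation on the twist fields gives $\Theta=\varepsilon\Gamma_ja+O(|z|^2+\varepsilon|z|)$. Hence

$$\dot z=Jz+O(|z|^2+\varepsilon|a|),\qquad\dot\zeta=\varepsilon Y(\zeta)+O\big((|z|^2+\varepsilon|z|)(1+|\zeta|)\big).\tag{15}$$

Let $\mathcal V(z)$ be a positive definite quadratic form whose derivative along $\dot z=Jz$ is at most $-2|z|^2$. In a thin tube, $\dot{\mathcal V}\le-|z|^2+C\varepsilon|z||a|$. So eventually $z=O(\varepsilon)$.

In the time $\varepsilon t$, the variable $\zeta$ then solves (13) up to an error $O(\varepsilon(1+|\zeta|))$. By (14) and Lemma 3, for small $\varepsilon$ it eventually stays in any prescribed neighborhood of zero. On a neighborhood of $(z,\zeta)=0$ that does not depend on $\varepsilon$,

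$$\begin{aligned}\frac d{dt}\big(\mathcal V+|\zeta|^2\big)&\le-|z|^2-\varepsilon|\zeta|^2+C\big(\varepsilon|z|^2+|\zeta||z|^2+\varepsilon|z||\zeta|\big)\\&\le-\tfrac12|z|^2-\tfrac\varepsilon2|\zeta|^2.\end{aligned}$$

This proves convergence and exponential stability, and hence b) and c).

**Property e).** The linearizations of $f^{\rm par}$ and $f^{\rm own}$ at $q$ are $c\,\eta(z)$ and $-\eta(z)+Lz'$. Here $z=(z',z_k)$, and the linear map $L$ does not depend on $\varepsilon$. Put $w=\varepsilon\eta(z)$. The new twist $\Theta$ produced by an input $u$ at agent $i$ is determined by

$$Jz'+c\,e_j\otimes w+(1-\delta_{ik})\,e_i\otimes u=\Theta(q'),\qquad-w+\varepsilon Lz'+\delta_{ik}u=\Theta(q_k),$$

where $q'=(q_0,\dots,q_{k-1})$, $\delta_{ik}$ is the Kronecker symbol, and we may take $z'\in\operatorname{Ran}J$. At $\varepsilon=0$ this linear system in $(z',w,\Theta)$ reduces to

$$\Theta+c\,\Gamma_j\big(\Theta(q_k)\big)=\begin{cases}\Gamma_iu,&i<k,\\ c\,\Gamma_ju,&i=k.\end{cases}$$

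For small $c>0$ it is uniquely solvable. We get $\Theta=\Gamma_iu+O(c|u|)$ if $i<k$, and $\Theta/c=\Gamma_ju+O(c|u|)$ if $i=k$. So e) holds at $\varepsilon=0$, and by continuity for small $\varepsilon$. Choosing first $c$ and then $\varepsilon$ completes the induction. ∎

### D Proof of Theorem 2

Admissibility and the Lipschitz property hold by construction. Set $y=\Lambda\Pi x$ and $e=x-\Pi x$, so that $x=\Phi y+e$ and

$$\dot y=\Lambda\Pi f(\Phi y+e),\qquad\dot e=-\kappa We+(I-\Pi)f(\Phi y+e).$$

Translations act only on $y$, and we factor them out. Choose a Euclidean norm $|e|_W\ge|e|$ on the range of $W$ such that $\langle e,We\rangle_W\ge\alpha|e|_W^2$ with $\alpha>0$. Let $\gamma\le1$. Constants $C$ are independent of $\gamma$, $W$ and $\kappa$, while $C_W$ may depend on $W$.

Write $\Delta=\operatorname{dist}(y,\mathcal T(q))$. Since $f$ is Lipschitz and vanishes on $\mathcal T(p)=\Phi\mathcal T(q)$,

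$$|\dot y-g(y)|\le C(\gamma\Delta+|e|_W),\qquad\frac d{dt}|e|_W\le-\kappa\alpha|e|_W+C_W(\Delta+|e|_W).\tag{16}$$

**Boundedness.** By a) and (16), there are a norm $|\cdot|_*$ and $\alpha_0>0$ such that, for small $\gamma$,

$$\frac d{dt}|y|_*\le-\alpha_0|y|_*+C+C|e|_W.$$

Take $\vartheta>0$ so small that $\vartheta C_W\Delta\le1+\alpha_0|y|_*/2$, and then take $\kappa$ large. The function $|y|_*+\vartheta|e|_W$ then has derivative at most $C$ minus $\alpha_0/2$ times itself. So eventually $|y|\le R_0$, with $R_0$ independent of $\gamma$, $W$ and $\kappa$. By (16), for large $\kappa$ every solution eventually stays in

$$\mathcal K=\{|y|\le R_0,\ |e|_W\le\gamma\}.$$

**Convergence.** Suppose $\sigma(A(y))\ge\delta$ at some time after which the solution stays in $\mathcal K$. By c), (16) and Lemma 3, for small $\gamma$ the variable $y$ eventually stays in a prescribed tube around $\mathcal T(q)$.

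By b), in the tube coordinates of Appendix C there is a function $\mathcal V$ comparable to $\Delta^2$, with $|\nabla\mathcal V|\le C\Delta$ and $\nabla\mathcal V\cdot g\le-2\Delta^2$. For small $\gamma$ and large $\kappa$, (16) gives

$$\frac d{dt}\big(\mathcal V+|e|_W^2\big)\le-\tfrac12\Delta^2-|e|_W^2.$$

Thus $\mathcal T(p)$ is locally exponentially stable, and the solution approaches it exponentially. The velocity $\dot x$ also decays exponentially, so $x$ converges to a point of $\mathcal T(p)$.

**The exceptional set.** Every other solution eventually enters the compact set $\mathcal B$ of states whose forward orbit stays in $\mathcal K\cap\{\sigma(A)\le\delta\}$. It suffices to prove that $\mathcal B$ is null, since the exceptional set lies in the union of its preimages at integer times.

Let $(\tilde y,\tilde e)$ be the difference of two distinct solutions, or a nonzero solution of the variational equation. Whenever $|\tilde e|_W=\gamma|\tilde y|$,

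$$\frac d{dt}\big(|\tilde e|_W-\gamma|\tilde y|\big)\le(-\kappa\alpha\gamma+C_W)|\tilde y|<0$$

for large $\kappa$. So the cone $|\tilde e|_W\le\gamma|\tilde y|$ is forward invariant.

Fix $e(0)=e_0$, and let $\phi_t$ be the map $y(0)\mapsto y(t)$. By the cone property, $\phi_t$ is injective and $D\phi_t$ is invertible. Moreover, $\partial e(t)/\partial y(0)=S_tD\phi_t$ with $\|S_t\|\le\gamma$. Liouville's formula gives

$$\frac d{dt}\log|\det D\phi_t|=\operatorname{tr}\big[\Lambda\Pi\,Df(\Phi y+e)\,(\Phi+S_t)\big].$$

On $\mathcal K$ the right side differs by at most $C\gamma$ from $\operatorname{tr}[\Lambda\,Df(\Phi y)\,\Phi]=\operatorname{div}g(y)$. By c), for small $\gamma$ it is at least $1/2$ along orbits that start in $\mathcal B$. The slice $\mathcal B_{e_0}=\{y:(y,e_0)\in\mathcal B\}$ therefore satisfies

$$e^{t/2}\operatorname{vol}(\mathcal B_{e_0})\le\operatorname{vol}\big(\phi_t(\mathcal B_{e_0})\big)\le\operatorname{vol}\{|y|\le R_0\}\qquad\text{for all }t\ge0.$$

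Every slice is null, and by Fubini's theorem so is $\mathcal B$. All the conditions above are met by choosing first $\gamma$, then $W$, and then $\kappa$. ∎

## References

[1] L. Scardovi, N. Leonard, and R. Sepulchre, "Stabilization of three-dimensional collective motion," arXiv:0806.3442, 2008.

[2] L. Krick, M. E. Broucke, and B. A. Francis, "Stabilisation of infinitesimally rigid formations of multi-robot networks," *Int. J. Control*, vol. 82, 2009.

[3] K.-K. Oh, M.-C. Park, and H.-S. Ahn, "A survey of multi-agent formation control," *Automatica*, vol. 53, 2015.

[4] X. Chen, M.-A. Belabbas, and T. Başar, "Global stabilization of triangulated formations," *SIAM J. Control Optim.*, vol. 55, 2017.

[5] T. Liu and M. de Queiroz, "An orthogonal basis approach to formation shape control," arXiv:2012.03064, 2020.

[6] F. Mehdifar, C. P. Bechlioulis, J. M. Hendrickx, and D. V. Dimarogonas, "2-D directed formation control based on bipolar coordinates," arXiv:2108.00916, 2021.

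[7] O. Mirzaeedodangeh, F. Mehdifar, and D. V. Dimarogonas, "3D directed formation control with global shape convergence using bispherical coordinates," arXiv:2403.13609, 2024.

[8] Z. Lin, L. Wang, Z. Han, and M. Fu, "Distributed formation control of multi-agent systems using complex Laplacian," *IEEE Trans. Automatic Control*, vol. 59, 2014.

[9] Z. Lin, L. Wang, Z. Chen, M. Fu, and Z. Han, "Necessary and sufficient graphical conditions for affine formation control," *IEEE Trans. Automatic Control*, vol. 61, 2016.

[10] L. Theran, D. Zelazo, S. Dewar, and B. Schulze, "Formation control from the generic combinatorial viewpoint: edge dynamics and directed sensing," arXiv:2609.13423, 2026.

[11] J. Zhao, Y. Wu, and H. Garcia de Marina, "Almost-global planar formation control on any connected graph without a common orientation," arXiv:2611.27595, 2026.

[12] W. Whiteley, "Cones, infinity and 1-story buildings," *Structural Topology*, vol. 8, 1983.

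[13] N. Linial, L. Lovász, and A. Wigderson, "Rubber bands, convex embeddings and graph connectivity," *Combinatorica*, vol. 8, 1988.

[14] S. J. Gortler, C. Gotsman, L. Liu, and D. P. Thurston, "On affine rigidity," *J. Computational Geometry*, vol. 4, 2013.

[15] M. E. Fisher and A. T. Fuller, "On the stabilization of matrices and the convergence of linear iterative processes," *Proc. Cambridge Philos. Soc.*, vol. 54, 1958.

[16] C. Yu, B. D. O. Anderson, S. Dasgupta, and B. Fidan, "Control of minimally persistent formations in the plane," *SIAM J. Control Optim.*, vol. 48, 2009.

[17] S. Mou, A. S. Morse, M.-A. Belabbas, Z. Sun, and B. D. O. Anderson, "Undirected rigid formations are problematic," arXiv:1503.00812, 2015.

[18] H. Garcia de Marina, B. Jayawardhana, and M. Cao, "Distributed rotational and translational maneuvering of rigid formations and their applications," *IEEE Trans. Robotics*, vol. 32, 2016.

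[19] A. Rantzer, "A dual to Lyapunov's stability theorem," *Systems and Control Letters*, vol. 42, 2001.

[20] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, vol. 13, 1942.

[21] F. W. Wilson, "Smoothing derivatives of functions and applications," *Trans. Amer. Math. Soc.*, vol. 139, 1969.
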